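\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\begin{center}
{\Large \bf Capacity Region of the Gaussian Broadcast Channel\\[1mm] with Action-Dependent State}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Gaussian broadcast channel with action-dependent state is studied. Two transmitters with separate power constraints cooperate to send independent messages to $K$ receivers. The outputs are corrupted by an independent and identically distributed (i.i.d.) Gaussian interference, which is known noncausally at the second transmitter and at no other terminal. The capacity region is established for every $K$ and all channel parameters. It is achieved by two groups of dirty paper layers, one placed above the interference and one below it. The interference reduces capacity in this model, so the converse cannot reveal it to the receivers. Instead, the correlation between the noiseless output and the interference is bounded by an integral of entropy powers over a range of noise levels, and this bound is combined with Costa's concavity theorem. The capacity region is also obtained when the first transmitter knows only the messages of the weaker receivers.
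\end{abstract}

\section{Introduction}

Channels whose state is known noncausally at the transmitter are a basic model for interference management. Gel'fand and Pinsker \cite{GP80} found the point-to-point capacity, and Costa \cite{Costa83} showed that known additive Gaussian interference causes no loss. The same holds for the Gaussian broadcast channel \cite{Kim04,SteinbergShamai05}: if the transmitter knows the interference, the interference-free region of Bergmans \cite{Bergmans74} is achievable. For the general degraded broadcast channel with noncausal state at the transmitter, Steinberg \cite{Steinberg05} derived inner and outer bounds, and found the capacity region when the stronger receiver also knows the state.

In many systems, part of the input must be chosen without seeing the state. Weissman \cite{Weissman10} modeled this by an action sequence, which depends only on the message and influences the state that the channel encoder then observes. He left the Gaussian capacity open. It was found in \cite{Dikstein15,Choudhuri12}, where the problem was also identified with that of two cooperating transmitters of which only one knows the interference \cite{Somekh08MAC}. The broadcast version was introduced by Steinberg and Weissman \cite{SteinbergWeissman12} and by Ahmadi and Simeone \cite{Ahmadi12}, who solved the degraded channel with causal state knowledge. For noncausal knowledge, Steinberg \cite{Steinberg13} gave inner and outer bounds, which are not known to coincide in general. To our knowledge, the capacity region of the Gaussian channel with noncausal knowledge and uninformed receivers has remained open, even for two receivers.

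In this paper, we determine this region for any number of receivers. Transmitter 1 (the action encoder) knows the messages, and transmitter 2 (the channel encoder) knows the messages and the interference. An example is a pair of cooperating base stations, one of which also serves other users and hence knows the interference that it creates.

Our model differs from the solved Gaussian cases in that the signal of the uninformed transmitter can carry information to the strong receivers. The converses in \cite{Kim04,SteinbergShamai05} reveal the interference to the receivers, which costs nothing because dirty paper coding already removes it. In the cognitive model of \cite{Somekh08Cog} the interference does reduce capacity, but with weak interference the uninformed transmitter knows only the message of the weak receiver. In our model, revealing the interference to the strongest receiver strictly enlarges the capacity region (see Remark \ref{rem:genie}).

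Our results are as follows. We first give an inner bound that has a simple description in terms of interference levels, in the manner of \cite{Tse97}. Transmitter 2 divides its power among coherent transmission with transmitter 1, partial cancellation of the interference, and dirty paper coding. The dirty paper signal occupies the lowest levels, the remaining interference the middle levels, and the coherent signal the highest levels. The middle levels are lost, and the others are assigned to the receivers from the strongest to the weakest.

We then prove a matching outer bound. The proof works directly with $n$-letter entropies and uses no auxiliary random variables. Given the messages, the noiseless output remains correlated with the Gaussian interference. This prevents its entropy from being small over a range of \emph{virtual} noise levels, which extends beyond those of the actual receivers. Costa's concavity theorem \cite{Costa85} relates each virtual level to a level between those of two neighboring receivers, and a suitable pairing of the levels makes the resulting bound tight.

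The correlation bound is an integrated form of the dimensional evolution variational inequality for the heat flow \cite{EKS15}, and we include a direct proof. Related bounds in terms of estimation error appear in \cite{MMSE26}, and optimal transport was used earlier in converses for interference channels \cite{Polyanskiy16}. The new step here is the pairing of noise levels, which turns the correlation bound into a tight broadcast converse.

We finally let transmitter 1 know only the messages of receivers $j,\dots,K$, and obtain the capacity region for every $j$.

Section \ref{sec:model} describes the model. Section \ref{sec:bounds} presents the inner and outer bounds, and Section \ref{sec:capacity} presents the capacity theorems. Section \ref{sec:conclusion} concludes the paper. The longer proofs are in the appendices.

\section{Channel Model}\label{sec:model}

At time $i$, the output at receiver $k$ is
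\begin{equation}\label{eq:model}
Y_{ki}=A_i+X_i+S_i+Z_{ki},\qquad k=1,\dots,K,
\end{equation}
where $A_i$ and $X_i$ are the inputs of transmitters 1 and 2. The interference $S_i\sim\cN(0,Q)$, $Q>0$, and the noises $Z_{ki}\sim\cN(0,N_k)$ are i.i.d.\ over time. The messages, the interference and the noises are independent. The receivers are ordered so that
\[
0<N_1\le N_2\le\dots\le N_K .
\]
In the terminology of \cite{Weissman10}, $A_i$ is the action and $A_i+S_i$ is the state. An encoder that knows the messages also knows $A^n$, so observing the state is equivalent to observing $S^n$.

Logarithms are natural. We write $W_k^K=(W_k,\dots,W_K)$, with $W_{K+1}^K$ empty. The Euclidean norm and inner product on $\mathbb{R}^n$ are $|\cdot|$ and $\langle\cdot,\cdot\rangle$.

\begin{definition}\label{def:code}
A code of length $n$ and rates $(R_1,\dots,R_K)$ consists of the following:
\begin{itemize}
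\item independent messages $W_k$, uniform on $\{1,\dots,\lceil e^{nR_k}\rceil\}$;
\item an encoder at transmitter 1 that maps $W_1^K$ to $A^n$, with $|A^n|^2\le nP_A$;
\item an encoder at transmitter 2 that maps $(W_1^K,S^n)$ to $X^n$, with $|X^n|^2\le nP_X$;
\item a decoder at each receiver $k$ that maps $Y_k^n$ to an estimate $\hat W_k$.
\end{itemize}
\end{definition}

\begin{definition}
A rate tuple is achievable if there is a sequence of codes with these rates for which $\Pr\{\hat W_k\ne W_k\text{ for some }k\}\to0$. The capacity region is the closure of the set of achievable tuples.
\end{definition}

Our converse uses the power constraints only in expectation, so the results also hold for that version of the problem.

We next define the regions that appear in our results. For nonnegative numbers $P_d$, $Q_r$ and $P_c$, let
\begin{equation}\label{eq:levels}
V=P_d+Q_r,\qquad L=V+P_c,\qquad \mathcal{E}=[0,P_d]\cup[V,L].
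\end{equation}
A \emph{threshold vector} is a sequence $0=z_0\le z_1\le\dots\le z_K=L$. Its rates are
\begin{equation}\label{eq:rates}
r_k(z)=\frac12\int_{[z_{k-1},z_k]\cap\mathcal{E}}\frac{dx}{x+N_k},\qquad k=1,\dots,K.
\end{equation}

\begin{definition}
The region $\cR(P_d,Q_r,P_c)$ consists of the tuples that satisfy $0\le R_k\le r_k(z)$ for all $k$, for some threshold vector $z$.
\end{definition}

For $\rho=(\rho_1,\rho_2)$ with $\rho_1\ge0$ and $\rho_1^2+\rho_2^2\le1$, we write $\cR(\rho)$ for this region with
\begin{align}
P_d&=(1-\rho_1^2-\rho_2^2)P_X,\nonumber\\
Q_r&=\big(\sqrt Q+\rho_2\sqrt{P_X}\big)^2,\label{eq:param}\\
P_c&=\big(\sqrt{P_A}+\rho_1\sqrt{P_X}\big)^2.\nonumber
\end{align}
These are the dirty paper power, the residual interference power and the coherent power. This division of $P_X$ is the one used for a single receiver in \cite{Somekh08MAC}.

\section{Inner and Outer Bounds}\label{sec:bounds}

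\subsection{Inner Bound}

\begin{proposition}(Inner Bound)\label{prop:inner}
For every $\rho$, the region $\cR(\rho)$ is contained in the capacity region.
\end{proposition}
\begin{proof}
Each message is split into an upper part and a lower part. The upper parts are encoded in layers of total received power $P_c$, which do not depend on $S^n$ and are sent coherently by both transmitters. Transmitter 2 also sends a multiple of $S^n$, which changes the interference power to $Q_r$. It encodes the lower parts in layers of total power $P_d$. Every layer is dirty paper coded against everything above it and treats everything below it as noise. The details are in Appendix \ref{app:inner}.
\end{proof}

\subsection{Outer Bound}

We begin with two lemmas. Let $T$ be a random vector in $\mathbb{R}^n$ with finite second moment, and let $W$ be a random variable with finitely many values. Throughout, $Z\sim\cN(0,I_n)$ is independent of all other variables. Define
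\begin{equation}\label{eq:g}
g(t)=\frac2n\,h\big(T+\sqrt t\,Z\,\big|\,W\big)-\log(2\pi e),\qquad t>0,
\end{equation}
and let $\sigma^2=\frac1n\E|T-\E[T|W]|^2$. The first lemma collects known facts.

\begin{lemma}\label{lem:facts}
The function $g$ is continuously differentiable. For $0<\nu\le t$,
\begin{align}
\log t\le g(t)&\le\log(\sigma^2+t),\label{eq:range}\\
g'(t)&\ge e^{-g(t)},\label{eq:stam}\\
g(t)-g(\nu)&\le\log\big(1+(t-\nu)g'(\nu)\big).\label{eq:costa}
\end{align}
\end{lemma}
\begin{proof}
First let $W$ be constant, so that $e^{g(t)}$ is the entropy power of $T+\sqrt tZ$. The bounds \eqref{eq:range} follow by conditioning on $T$ and from the Gaussian maximum entropy bound. By de Bruijn's identity, $g$ is differentiable and $ng'(t)$ is the Fisher information of $T+\sqrt tZ$. Thus \eqref{eq:stam} is the isoperimetric inequality for entropy, which states that entropy power times Fisher information is at least $n$ \cite{Dembo91}. Costa's theorem \cite{Costa85} states that $e^{g(t)}$ is concave in $t$. Hence $g'$ is continuous, and $e^g$ lies below its tangent at $\nu$, which is \eqref{eq:costa}. For general $W$, apply these statements given $W=w$, average over $w$, and use Jensen's inequality.
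\end{proof}

The second lemma shows that correlation with a Gaussian vector keeps $g$ from being small.

\begin{lemma}\label{lem:corr}
Let $G\sim\cN(0,I_n)$ be independent of $W$ and arbitrarily dependent on $T$. For every $t>0$,
\begin{equation}\label{eq:corr}
\frac1n\E\langle T,G\rangle\le\sqrt{\sigma^2+t}-\frac12\int_0^te^{-g(s)/2}\,ds .
\end{equation}
\end{lemma}
\begin{proof}
Consider the largest correlation between $T+\sqrt sZ$ and a standard Gaussian vector over all couplings. Brenier's theorem shows that it grows with $s$ at a rate determined by the entropy, and the Cauchy--Schwarz inequality bounds its value at $s=t$. The details are in Appendix \ref{app:corr}.
\end{proof}

Equality holds in \eqref{eq:corr} when $T=\sigma G$. We now state the outer bound, in which $T$ plays the role of the noiseless output $A^n+X^n+S^n$.

\begin{proposition}(Outer Bound)\label{prop:outer}
Let $P_d,Q_r,P_c\ge0$, with $V$ and $L$ as in \eqref{eq:levels}. Let $W_1,\dots,W_K$ take finitely many values, let $G\sim\cN(0,I_n)$ be independent of $W_1^K$, and let $T$ satisfy
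\begin{equation}\label{eq:moments}
\E|T|^2\le nL,\qquad
\E\big|T-\E[T|W_1^K]\big|^2\le nV,\qquad
\E\langle T,G\rangle\ge n\sqrt{Q_r}.
\end{equation}
Then the numbers
\begin{equation}\label{eq:Ik}
I_k=\frac1n\,I\big(W_k;\,T+\sqrt{N_k}\,Z\,\big|\,W_{k+1}^K\big),\qquad k=1,\dots,K,
\end{equation}
form a tuple in $\cR(P_d,Q_r,P_c)$.
\end{proposition}

The main step is the following weighted sum bound, which is proved in Appendix \ref{app:weighted}.

\begin{lemma}\label{lem:weighted}
Under the assumptions of Proposition \ref{prop:outer}, let $z$ be a threshold vector with no entry in the open interval $(P_d,V)$. Then there are $\lambda_1,\dots,\lambda_K>0$ such that
\begin{equation}\label{eq:weighted}
\sum_{k=1}^K\lambda_k\big(I_k-r_k(z)\big)\le0 .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:outer}]
We choose the thresholds one at a time. For $k<K$, let $z_k$ be the smallest point of $[z_{k-1},L]$ for which the right side of \eqref{eq:rates} is at least $I_k$. If there is no such point, let $z_k=L$. The interval $(P_d,V)$ contributes nothing to \eqref{eq:rates}, so by minimality no $z_k$ lies in it. Hence Lemma \ref{lem:weighted} applies. By continuity of the integral, $r_k(z)\le I_k$ for every $k<K$.

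Suppose that $r_k(z)<I_k$ for some $k<K$. Then $z_k=L$, so $r_K(z)=0\le I_K$, and the sum in \eqref{eq:weighted} is positive. This is a contradiction. Therefore $r_k(z)=I_k$ for all $k<K$, and \eqref{eq:weighted} gives $I_K\le r_K(z)$.
\end{proof}

\section{Capacity Theorems}\label{sec:capacity}

\subsection{All Messages Known at Both Transmitters}

\begin{theorem}(Capacity)\label{th:main}
The capacity region of the channel \eqref{eq:model} is the union of $\cR(\rho)$ over all $\rho_1\ge0$ and $\rho_2$ with $\rho_1^2+\rho_2^2\le1$.
\end{theorem}
\begin{proof}
Achievability is Proposition \ref{prop:inner}. For the converse, fix a code and let
\[
T=A^n+X^n+S^n,\qquad \bar X=\E[X^n|W_1^K],\qquad \tilde X=X^n-\bar X .
\]
Define $\rho_1\ge0$ and $\rho_2$ by
\begin{equation}\label{eq:rhodef}
\E|\bar X|^2=n\rho_1^2P_X,\qquad \E\langle X^n,S^n\rangle=n\rho_2\sqrt{P_XQ},
\end{equation}
with $\rho=(0,0)$ if $P_X=0$. Then $\E|\tilde X|^2\le n(1-\rho_1^2)P_X$. Since $S^n$ has mean zero and is independent of the messages, $\E\langle\tilde X,S^n\rangle=\E\langle X^n,S^n\rangle$. The Cauchy--Schwarz inequality then gives $\rho_1^2+\rho_2^2\le1$.

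We check \eqref{eq:moments} for the parameters \eqref{eq:param}. We have $T-\E[T|W_1^K]=\tilde X+S^n$, and
\[
\frac1n\E|\tilde X+S^n|^2\le(1-\rho_1^2)P_X+2\rho_2\sqrt{P_XQ}+Q=V .
\]
By the triangle inequality, $\E[T|W_1^K]=A^n+\bar X$ has second moment at most $nP_c$. Hence $\E|T|^2\le nL$. Finally,
\[
\frac1n\E\big\langle T,S^n/\sqrt Q\big\rangle=\sqrt Q+\rho_2\sqrt{P_X},
\]
so the last condition in \eqref{eq:moments} holds for one of the choices $G=\pm S^n/\sqrt Q$. Proposition \ref{prop:outer} now gives $(I_1,\dots,I_K)\in\cR(\rho)$.

For a sequence of codes with vanishing error probability, Fano's inequality and the independence of the messages give
\[
R_k\le\frac1nI(W_k;Y_k^n)+o(1)\le\frac1nI(W_k;Y_k^n|W_{k+1}^K)+o(1)=I_k+o(1).
\]
The union of the regions $\cR(\rho)$ is closed, because $(\rho,z)$ ranges over a compact set and the rates \eqref{eq:rates} are continuous in $(\rho,z)$. Hence it contains $(R_1,\dots,R_K)$.
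\end{proof}

For two receivers, the threshold $z_1$ can be taken either below or above the lost levels. This gives the following explicit form.

\begin{corollary}\label{cor:two}
For $K=2$, the capacity region consists of the nonnegative pairs $(R_1,R_2)$ that, for some $\rho$, satisfy either
\begin{align}
R_1&\le\frac12\log\Big(1+\frac z{N_1}\Big),\nonumber\\
R_2&\le\frac12\log\frac{P_d+N_2}{z+N_2}+\frac12\log\frac{L+N_2}{V+N_2}\label{eq:branch1}
\end{align}
for some $0\le z\le P_d$, or
\begin{align}
R_1&\le\frac12\log\Big(1+\frac{P_d}{N_1}\Big)+\frac12\log\frac{z+N_1}{V+N_1},\nonumber\\
R_2&\le\frac12\log\frac{L+N_2}{z+N_2}\label{eq:branch2}
\end{align}
for some $V\le z\le L$.
\end{corollary}

\begin{corollary}\label{cor:weighted}
For any weights $\mu_1,\dots,\mu_K>0$, the maximum of $\sum_k\mu_kR_k$ over the capacity region is
\begin{equation}\label{eq:support}
\max_\rho\ \frac12\int_{[0,P_d]\cup[V,L]}\ \max_k\frac{\mu_k}{x+N_k}\,dx .
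\end{equation}
\end{corollary}
\begin{proof}
By \eqref{eq:rates}, the weighted sum cannot exceed \eqref{eq:support}. For $i<k$, the ratio $(x+N_i)/(x+N_k)$ is nondecreasing in $x$. Hence the largest maximizing index in \eqref{eq:support} is nondecreasing in $x$, and it defines a threshold vector that attains the integral.
\end{proof}

\begin{remark}
For $K=1$, Theorem \ref{th:main} gives the capacity found in \cite{Somekh08MAC,Dikstein15,Choudhuri12}. For $P_A=0$, the choice $\rho=(0,0)$ gives the interference-free region of \cite{Kim04,SteinbergShamai05}. For $P_X=0$, the theorem gives the region of \cite{Bergmans74} with noise powers $N_k+Q$.
\end{remark}

\begin{remark}\label{rem:genie}
Let $P_A>0$. If receiver 1 knew $S^n$, it could achieve the rate $\frac12\log\big(1+(\sqrt{P_A}+\sqrt{P_X})^2/N_1\big)$. This rate is not achievable in our model. Indeed, \eqref{eq:rates} gives $R_1\le\frac12\log(1+(P_d+P_c)/N_1)$, with strict inequality if $Q_r>0$. Moreover, $P_d+P_c\le(\sqrt{P_A}+\sqrt{P_X})^2$, and equality here forces $Q_r=Q>0$. Thus revealing the interference to receiver 1 strictly enlarges the capacity region.
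\end{remark}

\subsection{Only Some Messages Known at Transmitter 1}

We now fix $j\in\{1,\dots,K\}$ and require $A^n$ in Definition \ref{def:code} to be a function of $W_j^K$. Transmitter 2 still knows all the messages.

\begin{theorem}(Capacity)\label{th:partial}
If transmitter 1 knows only $W_j^K$, the capacity region consists of the tuples that satisfy $0\le R_k\le r_k(z)$ for all $k$, for some $\rho$ and some threshold vector $z$ with $z_{j-1}\le P_d$.
\end{theorem}
\begin{proof}
If $z_{j-1}\le P_d$, the messages $W_1,\dots,W_{j-1}$ have no upper parts. The signal of transmitter 1 in Appendix \ref{app:inner} then depends only on $W_j^K$, which proves achievability.

For the converse, define $\rho$ by \eqref{eq:rhodef} with $\bar X=\E[X^n|W_j^K]$. Let $T'=T-\E[T|W_j^K]$. The calculation in the proof of Theorem \ref{th:main} gives
\[
\E|T'|^2\le nV,\qquad \E|T|^2\le nL,\qquad \E\langle T',G\rangle=\E\langle T,G\rangle=n\sqrt{Q_r}.
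\]
Further conditioning cannot increase the mean square error, so \eqref{eq:moments} holds. Proposition \ref{prop:outer} gives a threshold vector $z$ with $I_k\le r_k(z)$ for all $k$.

We apply Proposition \ref{prop:outer} a second time, to $T'$ and the $j$ variables $W_1,\dots,W_{j-1},W_j^K$, with $P_c$ replaced by $0$. The numbers $I_1,\dots,I_{j-1}$ are unchanged, because $T-T'$ is a function of $W_j^K$. We obtain thresholds $0=z_0'\le\dots\le z_{j-1}'\le V$ whose rates are at least $I_1,\dots,I_{j-1}$. Replacing each $z_k'$ by $\min\{z_k',P_d\}$ does not change these rates.

Now replace $z_k$ by $\min\{z_k,z_k'\}$ for $k<j$. The integral \eqref{eq:rates} is nonincreasing in $z_{k-1}$ and nondecreasing in $z_k$, so $I_k\le r_k(z)$ still holds for all $k$. We also have $z_{j-1}\le P_d$. Fano's inequality and compactness finish the proof as in Theorem \ref{th:main}.
\end{proof}

\begin{remark}
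For $K=j=2$, the region is given by \eqref{eq:branch1} alone, and the model is a degraded instance of the one in \cite{Somekh08Cog}. Comparing with Corollary \ref{cor:two}, the only benefit of giving $W_1$ to transmitter 1 is the second family \eqref{eq:branch2}.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We established the capacity region of the $K$-receiver Gaussian broadcast channel with action-dependent state known noncausally at the channel encoder. We also treated the case in which the action encoder knows only the messages of the weaker receivers. In both cases, layered dirty paper coding with partial interference cancellation is optimal.

The converse uses the interference only through its correlation with the noiseless output, so it does not need a genie at any receiver. It does rely on all receivers observing the same sum $A^n+X^n+S^n$ in white Gaussian noise. Channels with several antennas or with a different interference at each receiver, as well as the general discrete memoryless channel, are not covered by our results.

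\appendix
\vspace{8mm}
\noindent{\Large\bf Appendix}

\section{Proof of Proposition \ref{prop:inner}}\label{app:inner}

We use Costa's scheme \cite{Costa83} with the random codebooks of Li and Anantharam \cite{Li21}, which make the signals of different layers exactly independent.

The conditional Poisson matching lemma \cite[Lemma 2]{Li21} implies the following. Let $\Pi$ be a Poisson process on $\mathcal U\times[0,\infty)$ whose intensity is the product of a $\sigma$-finite measure $\mu$ and Lebesgue measure. To each probability measure $P\ll\mu$ one can assign a point $U_P\in\mathcal U$, which is a function of $\Pi$ and has law $P$. Let $\Theta$ be independent of $\Pi$, let $U=U_{P_\Theta}$ for a kernel $P_\theta\ll\mu$, and let $Y$ be conditionally independent of $\Pi$ given $(\Theta,U)$. Then, for every kernel $P'_y\ll\mu$,
\begin{equation}\label{eq:pml}
\Pr\{U_{P'_Y}\ne U\}\le\E\min\Big\{1,\frac{dP_\Theta}{dP'_Y}(U)\Big\}.
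\end{equation}

\medskip
\noindent\textit{A single layer.} Fix $p,\eta>0$ and a rate $R<\frac12\log(1+p/\eta)$. Let $M=\lceil e^{nR}\rceil$ and $\alpha=p/(p+\eta)$. Take $\mathcal U=\mathbb{R}^n\times\{1,\dots,M\}$, with $\mu$ the product of Lebesgue measure and counting measure.

Given a message $w$ and a known sequence $\xi$, the encoder selects the point $(u,w)$ assigned to $\cN(\alpha\xi,pI_n)\times\delta_w$ and sends $D=u-\alpha\xi$. For every fixed $(w,\xi)$, we have $D\sim\cN(0,pI_n)$ over the choice of $\Pi$.

Suppose that $(w,\xi)$ is random and independent of $\Pi$. Let $Y=\xi+D+\tilde Z$, where $\tilde Z\sim\cN(0,\eta I_n)$ is independent of $(\Pi,w,\xi)$. The decoder outputs the message component of the point assigned to the product of $\cN(\alpha Y,\alpha\eta I_n)$ and the uniform law. Let $\gamma_a$ be the density of $\cN(0,aI_n)$. Since $u-\alpha Y=(1-\alpha)D-\alpha\tilde Z$, the bound \eqref{eq:pml} shows that the error probability is at most
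\[
\E\min\Big\{1,\ \frac{M\,\gamma_p(D)}{\gamma_{\alpha\eta}\big((1-\alpha)D-\alpha\tilde Z\big)}\Big\}.
\]
The vector $(1-\alpha)D-\alpha\tilde Z$ has law $\cN(0,\alpha\eta I_n)$. By the law of large numbers, $\frac1n$ times the logarithm of the ratio tends in probability to $R-\frac12\log(1+p/\eta)<0$. Hence the error probability tends to zero.

\medskip
\noindent\textit{Encoding.} Fix $\rho$ and a threshold vector $z$. Let $p_k'$ and $p_k$ be the lengths of $[z_{k-1},z_k]\cap[V,L]$ and $[z_{k-1},z_k]\cap[0,P_d]$, respectively. Split $W_k$ into an upper and a lower part. We form the following terms in the order listed:
\begin{equation}\label{eq:order}
B_K,\dots,B_1,\qquad \Big(1+\rho_2\sqrt{P_X/Q}\Big)S^n,\qquad D_K,\dots,D_1 .
\end{equation}
Here $B_k$ is a layer of power $p_k'$ that carries the upper part of $W_k$, and $D_k$ is a layer of power $p_k$ that carries the lower part. Layers of power zero are omitted. Each layer has its own independent Poisson process, and its known sequence $\xi$ is the sum of the terms that precede it in \eqref{eq:order}.

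The sum $B=\sum_kB_k$ does not depend on $S^n$, so both transmitters can compute it. They send
\[
A^n=\sqrt{\frac{P_A}{P_c}}\,B,\qquad
X^n=\rho_1\sqrt{\frac{P_X}{P_c}}\,B+\rho_2\sqrt{\frac{P_X}{Q}}\,S^n+\sum_kD_k,
\]
where the terms in $B$ are absent if $P_c=0$. Then $A^n+X^n+S^n$ is the sum of all the terms in \eqref{eq:order}.

\medskip
\noindent\textit{Decoding.} Given the messages, $S^n$ and the Poisson processes of the earlier layers, the signal of each layer is white Gaussian with its prescribed power. It follows that the terms in \eqref{eq:order} are independent and white Gaussian. It also follows that the terms after any given layer are independent of that layer's Poisson process, message and known sequence.

Consider a layer of receiver $k$ that corresponds to the interval $[a,b]$ of levels. The later terms have total power $a$, so the single-layer analysis applies with $p=b-a$ and $\eta=a+N_k$. The layer thus supports any rate below
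\[
\frac12\log\frac{b+N_k}{a+N_k}=\frac12\int_a^b\frac{dx}{x+N_k}.
\]
Adding the rates of the two layers of receiver $k$ gives $r_k(z)$.

\medskip
\noindent\textit{Power constraints.} The sequences $A^n$ and $X^n$ are white Gaussian with powers at most $P_A$ and $P_X$. We run the scheme with $(P_A,P_X)$ replaced by $(1-\epsilon)(P_A,P_X)$, and let a transmitter send the zero sequence whenever it would violate its constraint. This event has vanishing probability. We then fix a realization of the Poisson processes whose error probability is at most the average. Since the rates are continuous in the powers, letting $\epsilon\to0$ proves the proposition.

\section{Proof of Lemma \ref{lem:corr}}\label{app:corr}

It suffices to treat constant $W$. Indeed, $G$ remains standard Gaussian given $W=w$, so we can apply that case for each $w$ and average. Concavity of the square root and convexity of $x\mapsto e^{-x/2}$ then give \eqref{eq:corr}. We may also assume that $\E T=0$.

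Let $T_s=T+\sqrt sZ$. Let $C(s)$ be the supremum of $\E\langle T_s,G'\rangle$ over all couplings of the law of $T_s$ with $G'\sim\cN(0,I_n)$. Adding independent noise to $T_s$ does not change its correlation with $G'$, so $C$ is nondecreasing. Moreover,
\begin{equation}\label{eq:Cends}
C(0)\ge\E\langle T,G\rangle,\qquad C(t)\le n\sqrt{\sigma^2+t}.
\end{equation}

Fix $s>0$, and let $p_s$ be the density of $T_s$, which is positive everywhere. We use three standard results, all of which can be found in \cite{Villani03}.
\begin{itemize}
\item (Brenier \cite{Brenier91}.) There is a convex function $\psi$, with convex conjugate $\psi^*$, such that $\nabla\psi(T_s)\sim\cN(0,I_n)$ and
\[
C(s)=\E\psi(T_s)+\E\psi^*(G),
\]
where both expectations are finite. Since $p_s>0$, the function $\psi$ is finite everywhere.
\item (Alexandrov.) For almost every $x$, there is a positive semidefinite matrix $H(x)$ such that, as $y\to0$,
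\[
\psi(x+y)=\psi(x)+\langle\nabla\psi(x),y\rangle+\tfrac12\langle y,H(x)y\rangle+o(|y|^2).
\]
\item (McCann \cite{McCann97}.) For almost every $x$, $p_s(x)=\gamma_1(\nabla\psi(x))\det H(x)$, where $\gamma_1$ is the standard Gaussian density on $\mathbb{R}^n$.
\end{itemize}

Let $0<\epsilon<s$. The expectation $\E\psi(T_{s-\epsilon})$ is finite, because it is at most $\E\psi(T_s)$ by Jensen's inequality and $\psi$ is bounded below by an affine function. The inequality $\langle x,y\rangle\le\psi(x)+\psi^*(y)$ gives $C(s-\epsilon)\le\E\psi(T_{s-\epsilon})+\E\psi^*(G)$. Hence
\begin{align*}
C(s)-C(s-\epsilon)&\ge\E\psi(T_s)-\E\psi(T_{s-\epsilon})\\
&=\int p_{s-\epsilon}(x)\,\E\Big[\psi(x+\sqrt\epsilon Z)-\psi(x)-\sqrt\epsilon\,\langle\nabla\psi(x),Z\rangle\Big]dx .
\end{align*}
The expression in brackets is nonnegative by convexity, and $p_{s-\epsilon}(x)\to p_s(x)$ as $\epsilon\to0$. Fatou's lemma and Alexandrov's expansion therefore give
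\[
\liminf_{\epsilon\downarrow0}\frac{C(s)-C(s-\epsilon)}{\epsilon}\ge\frac12\,\E\operatorname{tr}H(T_s).
\]
By McCann's identity, $\E\log\det H(T_s)=h(G)-h(T_s)=-\frac n2g(s)$. The arithmetic--geometric mean inequality and Jensen's inequality yield
\[
\E\operatorname{tr}H(T_s)\ge n\,\E\big[(\det H(T_s))^{1/n}\big]\ge n\,e^{-g(s)/2}.
\]
Thus $C'(s)\ge\frac n2e^{-g(s)/2}$ wherever $C$ is differentiable. Since $C$ is nondecreasing, it is differentiable almost everywhere, and
\[
C(t)-C(0)\ge\int_0^tC'(s)\,ds\ge\frac n2\int_0^te^{-g(s)/2}\,ds .
\]
Combining this with \eqref{eq:Cends} proves \eqref{eq:corr}.

\section{Proof of Lemma \ref{lem:weighted}}\label{app:weighted}

For $k=1,\dots,K+1$, let $g_k$ be the function \eqref{eq:g} with $W=W_k^K$. Conditioning reduces entropy, so \eqref{eq:range} and \eqref{eq:moments} give
\begin{equation}\label{eq:chain}
\log t\le g_1(t)\le g_2(t)\le\dots\le g_{K+1}(t)\le\log(L+t).
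\end{equation}
By \eqref{eq:Ik},
\begin{equation}\label{eq:Ig}
2I_k=g_{k+1}(N_k)-g_k(N_k).
\end{equation}
We compare each $g_k$ with the logarithm of an affine function $\ell_k$.

\medskip
\noindent\textit{Step 1: The weights.} Set $N_0=0$, $\lambda_0=0$ and $u_1=1$. Define positive numbers $\lambda_k$ and $u_{k+1}$ recursively by
\begin{equation}\label{eq:weights}
\lambda_k=u_k(z_{k-1}+N_k)=u_{k+1}(z_k+N_k),\qquad k=1,\dots,K.
\end{equation}
Then $\lambda_{k-1}=u_k(z_{k-1}+N_{k-1})$ for all $k\ge1$, and hence
\begin{equation}\label{eq:telescope}
\lambda_k-\lambda_{k-1}=u_k(N_k-N_{k-1}).
\end{equation}

If $Q_r>0$, let $m$ be the largest $k\in\{1,\dots,K\}$ with $z_{k-1}\le P_d$. By the assumption on $z$, we have $z_m\ge V$. If $Q_r=0$, let $m=0$ and skip Steps 2 and 3. In both cases, we define
\[
\ell_k(t)=z_{k-1}+t,\qquad m<k\le K+1 .
\]
For $m<k\le K$, the interval $[z_{k-1},z_k]$ lies in $\mathcal E$. Therefore, for these $k$,
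\begin{equation}\label{eq:refrate}
2r_k(z)=\log\ell_{k+1}(N_k)-\log\ell_k(N_k).
\end{equation}

\medskip
\noindent\textit{Step 2: The pairing of noise levels.} Let $\zeta_k=z_k$ for $0\le k<m$, and let $\zeta_m=P_d$. Let $v_k=u_k$ for $1\le k\le m$, and let $v_{m+1}=\lambda_m/(P_d+N_m)$. Then
\begin{equation}\label{eq:v}
\lambda_k=v_k(\zeta_{k-1}+N_k)=v_{k+1}(\zeta_k+N_k),\qquad 1\le k\le m .
\end{equation}
Starting from $q_{m+1}=Q_r$, define $q_m,\dots,q_1$ by
\begin{equation}\label{eq:q}
\frac{(\zeta_{k-1}+N_k)^2}{q_k}+\zeta_{k-1}=\frac{(\zeta_k+N_k)^2}{q_{k+1}}+\zeta_k .
\end{equation}
These numbers are positive because $\zeta_{k-1}\le\zeta_k$. Put $c=v_{m+1}\sqrt{Q_r}$. For $1\le k\le m+1$, define
\begin{equation}\label{eq:tauphi}
\tau_k(\nu)=\frac{(\zeta_{k-1}+\nu)^2}{q_k}+\zeta_{k-1}+2\nu,\qquad
\phi_k(t)=\frac{c^2\,(q_k+\zeta_{k-1}+t)}{v_k^2\,q_k}.
\end{equation}
Note that $\phi_{m+1}(t)=V+t$. We set $\ell_k=\phi_k$ for $1\le k\le m$.

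By \eqref{eq:q}, $\tau_k(N_k)=\tau_{k+1}(N_k)$ for $1\le k\le m$. We call this common value $t_k$, and put $t_0=\tau_1(0)=0$. For $k\le m$, the increasing function $\tau_k$ thus maps $[N_{k-1},N_k]$ onto $[t_{k-1},t_k]$. It pairs the noise level $\nu$ with the virtual level $\tau_k(\nu)$.

Write $y=\zeta_{k-1}+\nu$. Direct calculation from \eqref{eq:tauphi} gives
\begin{equation}\label{eq:ident}
\tau_k(\nu)-\nu=\frac{y(y+q_k)}{q_k},\qquad
\sqrt{\phi_k(\tau_k(\nu))}=\frac{c\,(y+q_k)}{v_kq_k},\qquad
\tau_k'(\nu)=\frac{2(y+q_k)}{q_k}.
\end{equation}

The first identity shows that $\phi_k(\nu)=c^2\,y\,(\tau_k(\nu)-\nu)/(v_ky)^2$. We apply this at $\nu=N_k$ to both $\phi_k$ and $\phi_{k+1}$. By \eqref{eq:v},
\[
\frac{\phi_{k+1}(N_k)}{\phi_k(N_k)}=\frac{\zeta_k+N_k}{\zeta_{k-1}+N_k},\qquad 1\le k\le m .
\]
This proves \eqref{eq:refrate} for $k<m$. For $k=m$, we obtain
\[
\frac{\ell_{m+1}(N_m)}{\ell_m(N_m)}=\frac{z_m+N_m}{V+N_m}\cdot\frac{P_d+N_m}{z_{m-1}+N_m}=e^{2r_m(z)} .
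\]
Hence \eqref{eq:refrate} holds for all $1\le k\le K$.

The other two identities in \eqref{eq:ident} show that, under the substitution $t=\tau_k(\nu)$,
\begin{equation}\label{eq:subst}
\frac{dt}{2\sqrt{\ell_k(t)}}=\frac{u_k}{c}\,d\nu,\qquad 1\le k\le m .
\end{equation}
With \eqref{eq:telescope}, this gives
\[
\frac12\sum_{k=1}^m\int_{t_{k-1}}^{t_k}\frac{dt}{\sqrt{\ell_k(t)}}=\frac{\lambda_m}{c}=\frac{P_d+N_m}{\sqrt{Q_r}} .
\]
The second identity in \eqref{eq:ident}, for the index $m+1$ and $\nu=N_m$, gives $\sqrt{V+t_m}=(V+N_m)/\sqrt{Q_r}$. Subtracting, we obtain
\begin{equation}\label{eq:refcorr}
\sqrt{V+t_m}-\frac12\sum_{k=1}^m\int_{t_{k-1}}^{t_k}\frac{dt}{\sqrt{\ell_k(t)}}=\sqrt{Q_r}.
\end{equation}

From now on, we write $\Delta_k=g_k-\log\ell_k$ for $1\le k\le K+1$. We use the same notation when $m=0$.

\medskip
\noindent\textit{Step 3: The correlation constraint.} Lemma \ref{lem:corr} with $W=W_1^K$, together with \eqref{eq:moments}, gives
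\[
\sqrt{Q_r}\le\sqrt{V+t_m}-\frac12\int_0^{t_m}e^{-g_1(t)/2}\,dt .
\]
Comparing this with \eqref{eq:refcorr}, we find
\[
\sum_{k=1}^m\int_{t_{k-1}}^{t_k}\Big(\ell_k(t)^{-1/2}-e^{-g_1(t)/2}\Big)dt\ge0 .
\]
By \eqref{eq:chain} and the inequality $e^{-x}\ge1-x$,
\[
e^{-g_1/2}\ge e^{-g_k/2}=\ell_k^{-1/2}e^{-\Delta_k/2}\ge\ell_k^{-1/2}\Big(1-\frac{\Delta_k}{2}\Big).
\]
Inserting this bound and using \eqref{eq:subst}, we obtain
\begin{equation}\label{eq:virtual}
\sum_{k=1}^mu_k\int_{N_{k-1}}^{N_k}\Delta_k(\tau_k(\nu))\,d\nu\ge0 .
\end{equation}
All the integrals are finite, since \eqref{eq:chain} gives $|\Delta_1(t)|=O(\log(1/t))$ as $t\to0$.

\medskip
\noindent\textit{Step 4: A pointwise inequality.} For $1\le k\le K$ and $\nu>0$, let $y=z_{k-1}+\nu$ and $F_k(\nu)=y\,\Delta_k(\nu)$. We claim that
\begin{equation}\label{eq:pointwise}
F_k'(\nu)=\Delta_k(\nu)+y\,\Delta_k'(\nu)\ \ge\
\begin{cases}
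\Delta_k(\tau_k(\nu)),&k\le m,\\
0,&k>m.
\end{cases}
\end{equation}

For $k>m$, we have $\ell_k(\nu)=y$. By \eqref{eq:stam},
\[
F_k'(\nu)=\Delta_k(\nu)+y\,g_k'(\nu)-1\ge\Delta_k(\nu)+e^{-\Delta_k(\nu)}-1\ge0 .
\]

For $k\le m$, let $s=\tau_k(\nu)-\nu>0$ and $J=(\log\ell_k)'(\nu)=1/(y+q_k)$. Since $\ell_k$ is affine, $\ell_k(\tau_k(\nu))/\ell_k(\nu)=1+sJ$. The first identity in \eqref{eq:ident} gives $s/(1+sJ)=y$. By \eqref{eq:costa} and the inequality $\log x\le x-1$,
\[
\Delta_k(\tau_k(\nu))-\Delta_k(\nu)\le\log\frac{1+s\,g_k'(\nu)}{1+sJ}\le\frac{s}{1+sJ}\big(g_k'(\nu)-J\big)=y\,\Delta_k'(\nu).
\]
This proves \eqref{eq:pointwise}.

\medskip
\noindent\textit{Step 5: Summation.} By \eqref{eq:chain}, $F_1(\nu)=\nu\Delta_1(\nu)\to0$ as $\nu\to0$, and we set $F_1(0)=0$. Using \eqref{eq:Ig}, \eqref{eq:refrate} and \eqref{eq:weights}, we have
\begin{align*}
2\sum_{k=1}^K\lambda_k\big(I_k-r_k(z)\big)
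&=\sum_{k=1}^K\lambda_k\big(\Delta_{k+1}(N_k)-\Delta_k(N_k)\big)\\
&=\lambda_K\Delta_{K+1}(N_K)-\sum_{k=1}^Ku_k\big(F_k(N_k)-F_k(N_{k-1})\big)\\
&\overset{(a)}{\le}-\sum_{k=1}^mu_k\int_{N_{k-1}}^{N_k}\Delta_k(\tau_k(\nu))\,d\nu\\
&\overset{(b)}{\le}0 .
\end{align*}
In $(a)$, we use $\Delta_{K+1}\le0$, which follows from \eqref{eq:chain} and $z_K=L$. We also integrate \eqref{eq:pointwise} over $[N_{k-1},N_k]$; for $k=1$, we integrate over $[\epsilon,N_1]$ and let $\epsilon\to0$. Step $(b)$ is \eqref{eq:virtual}, and the sum is empty if $m=0$. This proves \eqref{eq:weighted}.

\end{document}
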